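\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Hel}{\operatorname{Hel}^2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}

\begin{document}

\title{On the statistical stability of whole trajectories\\ of the Lorenz '63 model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add to the classical Lorenz equations a forcing of $C^1$ size $\ep$, with
arbitrary dependence on time. A forced trajectory with random initial condition
can then be coupled with an SRB-distributed unforced trajectory so that their
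mean distance, at equal times and over arbitrarily long intervals, is
$O(\sqrt{\ep\log(1/\ep)})$. The exponent $1/2$ is optimal. It follows that the
Lorenz process is H\"older stable in Ornstein's $\bar d$ distance. For autonomous
perturbations, the time-one maps are measurably conjugate, after a constant
change of the time unit, by a map close in mean to the identity.
\end{abstract}

\tableofcontents

\section{Introduction}

The equations introduced by Lorenz \cite{L} are the standard example of a system
whose weather is unpredictable and whose climate is well defined. Tucker \cite{T}
proved that, at the classical parameters, they have a robust strange attractor
carrying a unique SRB measure $\mu$. Ara\'ujo and Melbourne \cite{AM1,AM2} proved
that the flow mixes exponentially. The orbit structure, however, is fragile. The
geometric Lorenz attractor is not structurally stable \cite{GW} and, apart from
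an exceptional case, it does not have the shadowing property \cite{Ko}.

One therefore asks what survives when the equations are forced. Motivated by the
effect of anthropogenic forcing on atmospheric regimes, Gianfelice, Maimone,
Pelino and Vaienti \cite{GMPV} proved the $L^1$ stability of the invariant density
of a cusp map modelling the successive maxima of the Casimir function. For the
flow, the continuity of the SRB measure was obtained in \cite{AS,BR,Ar}, the
continuity of the variance in \cite{BMR}, and stochastic stability in
\cite{MM,GV}. For cusp maps there is even linear response \cite{BG}.

These results concern averages of fixed observables. They do not say whether a
long record of the forced system looks like a record of the unforced one. The
natural distance for this question is Ornstein's $\bar d$, the least mean
distance at which two stationary processes can be run side by side. Ornstein and
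Weiss \cite{OW} proposed such a comparison of whole trajectories, together with a
measurable conjugacy close to the identity, as the statistical counterpart of
structural stability. They established it for Axiom A attractors, and Eloranta
\cite{E} for dispersing billiards. Their method rests on the finitely determined
property of Bernoulli flows. Combined with \cite{LMP,APPV,BR}, it can be applied
to autonomous perturbations of the Lorenz flow, but it gives no rate. Criteria
for $\bar d$-continuity in discrete time are given in \cite{CQ}. We do not know
of an earlier sharp exponent for a chaotic flow, even a uniformly hyperbolic one.

In this paper we consider $\dot y=X(y)+F(s,y)$, where $X$ is the Lorenz field,
with flow $\phi^s$, and $|F|+\|D_yF\|\le\ep$. The forcing is only measurable in
time, so there need be no perturbed invariant measure. Our main result,
Theorem \ref{main}, states that for every $t\ge\ep^{-2}$ a Lebesgue-distributed
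$y(0)$ near the attractor can be coupled with a $\mu$-distributed $x_0$ so that
\[
\E\,\frac1t\int_0^t|y(s)-\phi^sx_0|\,ds\le C\,\omega(\ep),\qquad
\omega(\ep):=\sqrt{\ep\log(1/\ep)} .
\]
The constant does not depend on $t$ or $F$, and time is not reparametrized. We
deduce that every statistical limit of almost every forced trajectory is within
$C\omega(\ep)$ of the Lorenz process in $\bar d$ (Theorem \ref{limit}), and that
autonomous perturbations admit conjugacies of the Ornstein--Weiss type with a
H\"older rate (Theorem \ref{auto}). Proposition \ref{lower} shows that
$\omega(\ep)$ cannot be replaced by $o(\sqrt\ep)$. We do not determine whether
the logarithm is needed, nor the optimal rate for the conjugacy.

The proof reads trajectories backwards in time. We first show that the sequence
of wings visited by a forced trajectory obeys the unforced transition
probabilities, up to an information cost $O(\ep)$ per unit time. This remains
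true when the forced clock is known precisely. The inequality behind this step
is a finite-time relative of Ruelle's folding entropy inequality \cite{Ru} and of
the entropy bound of \cite{CCE}. We then turn information into a coupling,
following the idea of Marton \cite{Ma}. For a flow this is not enough, since the
two clocks drift apart at speed $\ep$. Exponential mixing allows us to reset them
in a time of order $\log(1/\ep)$. Resetting whenever they differ by $\delta$
costs $\delta+\ep\log(1/\ep)/\delta$ per unit time, and the best $\delta$ is
$\omega(\ep)$.

Section 2 deals with the unforced flow and Section 3 with the entropy estimate.
Section 4 contains the coupling, its consequences and some examples.

\section{The return map and its backward chain}

\subsection{The Lorenz flow and its forcings}

Let
\[
X(x)=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big)
\]
and let $\Lambda$ be its attractor. We use only the following properties, except
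in Theorem \ref{auto}.

\begin{description}
\item[Assumption A.] $\Lambda$ is the maximal invariant set of a compact forward
invariant neighbourhood $U_0$. It contains an equilibrium $O=0$ with eigenvalues
$\lambda_{ss}<\lambda_s<0<\lambda_u$, and $\alpha:=-\lambda_s/\lambda_u<1/2$.
It has a dominated splitting $E^s\oplus E^{cu}$. For some $\eta\in(0,1)$, the line
field $E^s$ extends to an invariant $C^{1+\eta}$ line field on $U_0$, whose leaves
are contracted uniformly and exponentially.

\item[Assumption B.] There is a compact $C^{1+\eta}$ rectangle
$\Sigma\subset\operatorname{int}U_0$ transverse to $X$, with a $C^{1+\eta}$
submersion $\pi:\Sigma\to I=[-1,1]$ whose fibres are stable leaves. Every orbit in
$\Lambda\setminus\{O\}$ meets $\Sigma$, and $\Lambda\cap\partial\Sigma=\emptyset$.
The leaf $\pi^{-1}(0)$ converges to $O$ without returning. Every other
$p\in\Sigma$ first returns at time $r(\pi p)$, at a point $Pp$. The map $P$
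extends continuously to each closed half $\Sigma_\pm$, and $P\Sigma_+$,
$P\Sigma_-$ are disjoint subsets of the interior of $\Sigma$.

\item[Assumption C.] The quotient map, $T\pi=\pi P$, satisfies
$|(T^n)'|\ge c\,\theta^{-n}$ with $\theta<1$. The function $|u|^{1-\alpha}|T'(u)|$
is positive and H\"older on each closed half $I_\pm$, and
$r(u)=\lambda_u^{-1}\log(1/|u|)+O(1)$. The map $T$ has a unique absolutely
continuous invariant probability $\rho\,du$, which is mixing.

\item[Assumption D.] The SRB measure $\mu$ is the suspension, with roof $r$, of
the $P$-invariant lift of $\rho\,du$. For Lipschitz $\psi_1,\psi_2$ and $s\ge0$,
\[
|\mu(\psi_2\cdot\psi_1\circ\phi^s)-\mu(\psi_1)\mu(\psi_2)|
\le Ce^{-cs}\|\psi_1\|_{\rm Lip}\|\psi_2\|_{\rm Lip}.
\]
\end{description}

For the classical field $\alpha\approx0.225$. Assumptions A--C are its standard
description as a geometric Lorenz attractor, with the section taken slightly
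larger than the attractor. They rest on the computer-assisted theorem of
\cite{T}; see \cite[Section 2]{AMV}, and \cite[Sections 3--5]{AM2} for the
regularity of $E^s$. Exponential mixing is proved in \cite{AM1}.

On $\Sigma$ we use coordinates $(u,w)$, where $u=\pi p$ and $w$ is signed arc
length along the leaves in a metric adapted to $E^s$. After increasing
$\theta<1$, the map $P$ contracts $w$ on each leaf by the factor $\theta$. We put
$r_0=\inf r>0$. The map $(p,b)\mapsto\phi^bp$ is a $C^1$ embedding of
$\Sigma\times[-r_0/3,r_0/3]$, which we call the flow box.

Let $\mathcal C$ be the field of cones of nonzero vectors making an angle at
least $\beta_0$ with $E^s$. By domination we can fix $\beta_0$ small, $s_0$ large
and then a small neighbourhood $U$ of $\Lambda$ such that, on $\overline U$ and
for $s\in[s_0,2s_0]$,
\begin{equation}\label{cone}
\begin{minipage}{0.84\textwidth}
$D\phi^s$ sends $\mathcal C$ to vectors at an angle $\ge2\beta_0$ with $E^s$, and
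contracts by a factor $1/4$ every vector whose image is at an angle $<2\beta_0$.
\end{minipage}
\end{equation}
We take $\overline U\subset\operatorname{int}U_0$ disjoint from $\partial\Sigma$,
with a smooth boundary on which $X$ points strictly inwards. Let $m$ be the
normalized Lebesgue measure on $U$. We also fix a compact neighbourhood
$\Sigma_0\subset\operatorname{int}\Sigma$ of
$P\Sigma_+\cup P\Sigma_-\cup(\overline U\cap\Sigma)$ in $\Sigma$.

An \emph{$\ep$-forcing} is a map $F:[0,\infty)\times U_0\to\mathbb R^3$,
measurable in time and $C^1$ in space, with $|F|+\|D_yF\|\le\ep$. A \emph{forced
trajectory} is a solution of
\[
\dot y=X(y)+F(s,y),\qquad y(0)\in U .
\]
For small $\ep$ it remains in $U$. A \emph{crossing} is a time at which a
trajectory is on $\Sigma$.

\medskip\noindent\textbf{Notations.} The number $\ep$ is always sufficiently
small. The letters $C,c$ denote positive constants which depend only on $X$ and
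$U$, and may change from line to line. For probability laws, $\|\cdot\|$ is the
total variation distance, and
$\Hel(\mathsf p,\mathsf q)=\sum_i(\sqrt{\mathsf p_i}-\sqrt{\mathsf q_i})^2$.
We write $\omega=\omega(\ep)$ and $L=A\log(1/\ep)$, where $A$ is a large constant.

\subsection{Passages and growth of area}

\begin{lemma}\label{pass}
\begin{itemize}
\item[(i)] Let $p\in\Sigma$, $u=\pi p\ne0$ and $0\le s\le r(u)+1$. Then
$\|D\phi^s(p)\|$, $\|DP(p)\|$ and $|r'(u)|$ are at most $C/|u|$.
\item[(ii)] If $s_1<s_2$ are consecutive crossings of a forced trajectory $y$,
there is $p\in\Sigma$ with $\pi p\neq0$, $|s_2-s_1-r(\pi p)|\le C\ep$ and
$|y(s_1+s)-\phi^sp|\le C\ep$ for $0\le s\le r(\pi p)+1$.
\item[(iii)] For every $\delta_0>0$ there is $\delta'>0$ with the following
property, for small $\ep$. Let the forced trajectories $y,y'$ have no crossing in
$(s_1,s_2)$ and $(s_1',s_2')$ respectively. If $|s_l-s_l'|\le\delta'$ and
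$|y(s_l)-y'(s_l')|\le\delta'$ for $l=1,2$, then $|y-y'|\le\delta_0$ on $[s_1,s_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
For every neighbourhood $V$ of $O$ there is $R$ such that, for small $\ep$,
\begin{equation}\label{linger}
\text{a trajectory with no crossing in $(s_1,s_2)$ lies in $V$ during }
[s_1+R,s_2-R].
\end{equation}
This holds for forced trajectories and for true ones in $U_0$. Otherwise the
Arzel\`a--Ascoli theorem would give a complete orbit in $\Lambda\setminus\{O\}$
as a limit of segments without crossings. But such an orbit crosses the interior
of $\Sigma$ transversally.

(i) By (\ref{linger}) and the hyperbolicity of $O$, we have
$\int_0^{r(u)+1}|\phi^sp|\,ds\le C$. Since $DX(O)$ is diagonalizable, Gronwall's
inequality gives $\|D\phi^s(p)\|\le Ce^{\lambda_us}\le C/|u|$. The other two
bounds follow by transversality.

(ii) Take $V$ small. On $[s_1+R,s_2-R]$ look for a true solution $y+Z$. Its
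equation is
\[
\dot Z=DX(O)Z+\big[X(y+Z)-X(y)-DX(O)Z\big]-F(s,y),
\]
where the bracket has a small Lipschitz constant in $Z$. Require the stable
component of $Z$ to vanish at the left endpoint and the unstable one at the right
endpoint. The contraction principle gives a solution with $\sup|Z|\le C\ep$,
whatever the length of the interval. Gronwall's inequality extends this bound to
the remaining bounded intervals, and also covers the case $s_2-s_1\le2R$. By
transversality, the true solution crosses $\Sigma$ within $C\ep$ of $s_1$ and of
$s_2$, and nowhere in between.

(iii) Take $V$ of diameter less than $\delta_0$. Use (\ref{linger}) in the middle
of the interval and Gronwall's inequality within $R+1$ of its ends.
\end{proof}

Let $e$ be a local unit field spanning $E^s$, and set
\[
\Theta=\operatorname{div}X-\langle DX\,e,e\rangle .
\]
This function is $C^1$ on $U_0$, and $\Theta(O)=\lambda_u+\lambda_s>0$. The
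invariance of $E^s$ reads $De\,X-DX\,e=-\langle DX\,e,e\rangle e$. Let $Z_1,Z_2$
solve the variational equation along a forced trajectory, and let their span stay
uniformly transverse to $E^s$. Then
\begin{equation}\label{area}
\frac d{ds}\log|\det(e(y(s)),Z_1(s),Z_2(s))|=\Theta(y(s))+O(\ep),
\end{equation}
with no error term when $F=0$. Along a true orbit take $Z_1=X$ and $Z_2(0)$
tangent to $\Sigma$. This gives, for an orbit segment going from $p$ to $P^np$ in
time $\tau$,
\begin{equation}\label{trueJ}
\Big|\int_0^\tau\Theta(\phi^sp)\,ds-\log|(T^n)'(\pi p)|\Big|\le C ,
\end{equation}
uniformly in $n$.

\subsection{Construction of the backward chain}

For $i=\pm$, let $h_i:I\to I_i$ be the inverse branch of $T$, extended
continuously by constants outside $T(I_i)$. Let $\chi:I\to[0,1]$ be Lipschitz,
equal to $1$ on $\pi\Sigma_0$ and to $0$ at $\pm1$. Set
\[
g_i=\frac{\chi}{|T'|}\circ h_i,\qquad \cL f=\sum_{i=\pm}g_i\,f\circ h_i .
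\]
Each $g_i$ vanishes outside $T(I_i)$ and, after decreasing $\eta$, is
$\eta$-H\"older on the whole of $I$. For a word $\bi=i_1\dots i_n$ put
$h_\bi=h_{i_n}\circ\dots\circ h_{i_1}$ and
$g_\bi=\prod_kg_{i_k}\circ h_{i_1\dots i_{k-1}}$. The map $h_\bi$ is an inverse
branch of $T^n$ on an interval, possibly empty, and is locally constant elsewhere.
So its Lipschitz constant is at most $C\theta^n$. Thus
\[
d_*(u,v)=\sup_\bi\theta^{-|\bi|}|h_\bi u-h_\bi v|
\]
(the empty word is included) is a metric equivalent to the usual one, in which
both $h_i$ contract by $\theta$.

Let $\mathsf q_i(v)=g_i(v)\rho(h_iv)/\rho(v)$, and $\mathsf q_i(v)=1/2$ where
$\rho(v)=0$. We denote by $\Pi_v$ the law of the symbols of the Markov chain which
starts at $v$ and jumps from $u$ to $h_iu$ with probability $\mathsf q_i(u)$.
By Assumption D, this chain describes a $\mu$-distributed orbit backwards in time.
Namely, given the time and the leaf $v$ of its last crossing before a fixed
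instant, the sides of the earlier crossings have law $\Pi_v$. The jump
$u\mapsto h_iu$ takes time $r(h_iu)$.

\begin{lemma}\label{spec}
On $C^\eta(I)$, the operator $\cL$ has the simple eigenvalue $1$, with projection
$f\mapsto\rho\int\chi f$, and the rest of its spectrum lies in a smaller disc.
If $\rho(v)>0$, then
\begin{equation}\label{hold}
\|\Pi_u-\Pi_v\|\le\frac{C|u-v|^\eta}{\rho(v)},\qquad
\Pi_v\big(|h_{i_1\dots i_k}v|<b\big)\le\frac{Cb^{1/2}}{\rho(v)}\quad(k\ge1,\ b\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_n=\|\cL^n1\|_\infty$. Changing one factor at a time, we get
\begin{equation}\label{tele}
\sum_{|\bi|=n}|g_\bi(u)-g_\bi(v)|\le C|u-v|^\eta\sum_{k<n}M_k\theta^{k\eta}M_{n-k-1}.
\end{equation}
Hence $\|\cL^nf\|_{C^\eta}\le CM_n\theta^{n\eta}\|f\|_{C^\eta}+C_n\|f\|_\infty$.
By Hennion's theorem \cite{H}, the essential spectral radius is at most
$\theta^\eta\lim M_n^{1/n}$. The spectral radius is at least $\lim M_n^{1/n}$,
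which is at least $1$ because $\int\cL^nf=\int\chi f$. So $\cL$ is quasi-compact.
As it does not increase the $L^1$ norm, its peripheral eigenvalues have modulus
$1$ and no Jordan blocks. The modulus of a peripheral eigenfunction is invariant,
hence a multiple of $\rho$. Mixing then leaves only the simple eigenvalue $1$.

In particular $\rho\in C^\eta$ and $\sup M_n<\infty$. Since
$\rho(v)\Pi_v[\bi]=g_\bi(v)\rho(h_\bi v)$, the first bound in (\ref{hold}) follows
from (\ref{tele}). For the second, the last factor of $g_\bi(v)$ is at most
$Cb^{1-\alpha}$ when $|h_\bi v|<b$.
\end{proof}

The next lemma is the only place where exponential mixing is used. Put
$\gamma=\ep^{4/\eta}$ and $b_0=r_0/8$, and fix a compact interval $I_0$ on which
$\rho>0$. Divide $I_0\times[b_0,2b_0]$ into rectangular \emph{cells} with sides
comparable to $\gamma$, of $d_*$-width at most $\gamma$ and height at most
$\gamma$. Given $v$, $\ell>0$ and a word, let $v_k=h_{i_1\dots i_k}v$ and
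$R_k=r(v_1)+\dots+r(v_k)$. Let $\nu$ be the first index with $R_\nu\ge\ell$. We
call $(v_\nu,R_\nu-\ell)$ the \emph{end point after time $\ell$}.

\begin{lemma}\label{spread}
Let $A$ be large enough. If $\rho(v)\ge\ep$ and $L/2\le\ell\le L$, then under
$\Pi_v$ the end point after time $\ell$ falls in each cell with probability at
least $c\gamma^2$.
\end{lemma}

\begin{proof}
Let $\gamma'=\gamma^{12/\eta}$. We construct Lipschitz functions
$0\le\psi_1,\psi_2\le1$ in the flow box. Each is a bump function of $(u,b)$,
multiplied by a cut-off which equals $1$ on $\Sigma_0$ and vanishes near
$\partial\Sigma$. The function $\psi_2$ is supported over the concentric half of
the given cell, and $\psi_1$ over $\{|u-v|\le\gamma',\ 0\le b\le\gamma'\}$, where
$\rho\ge\ep/2$. We can arrange that
\[
\mu(\psi_2)\ge c\gamma^2,\quad\mu(\psi_1)\ge c\ep\gamma'^2,\quad
\|\psi_2\|_{\rm Lip}\le C/\gamma,\quad\|\psi_1\|_{\rm Lip}\le C/\gamma'.
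\]
For large $A$, Assumption D gives
$\mu(\psi_1\cdot\psi_2\circ\phi^{-\ell})\ge\frac12\mu(\psi_1)\mu(\psi_2)$.
Hence there are $|v'-v|\le\gamma'$ and $0\le b'\le\gamma'$ such that, with
$\Pi_{v'}$-probability at least $c\gamma^2$, some point $(v_k',R_k'+b'-\ell)$ lies
in the half cell. Here $k\le CL$.

Apply the same words to $v$. By (\ref{hold}), replacing $\Pi_{v'}$ by $\Pi_v$ and
discarding the words with $\min_{1\le k\le CL}|v_k|<\sqrt{\gamma'}$ costs a
probability at most $C(\gamma'^\eta+L\gamma'^{1/4})/\ep=o(\gamma^2)$. For the
remaining words we have $|v_k-v_k'|\le C\gamma'$, and Lemma \ref{pass}(i) gives
$|R_k-R_k'|\le CL\sqrt{\gamma'}=o(\gamma)$. So $(v_k,R_k-\ell)$ lies in the cell.
Finally $k=\nu$, because $2b_0<r_0$.
\end{proof}

\section{The backward statistics of forced trajectories}

In this section we fix an $\ep$-forcing, a time $t\ge\ep^{-2}$ and a Borel set
$B\subset U$ with $m(B)\ge e^{-\ep t}$. The forced trajectory $y$ is random, with
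$y(0)$ uniformly distributed in $B$. Note that $\log t\le\ep t$.

\subsection{Return times}

Number the crossings in $[0,t]$ backwards, $t_0>t_1>\dots>t_n$. Then $n\le Ct$.
If there is no crossing, set $n=0$ and $t_0=0$. For $1\le k\le n$,
\emph{passage $k$} is the interval $[t_k,t_{k-1}]$, of length $\tau_k$. Let $p_k$
be a point given for it by Lemma \ref{pass}(ii). Let $u_k=\pi p_k$, and let $i_k$
be the sign of $u_k$. This sign does not depend on the choice of $p_k$, because
$y(t_{k-1})$ is close to $P\Sigma_{i_k}$.

Let $v_0\in I$ be $\pi y(t_0)$ rounded to a multiple of $\ep$, or $0$ if there is
no crossing. Define
\[
v_k=h_{i_k}v_{k-1},\qquad\Delta_k=\min\{1,\ep|v_k|^{-1/2}\},\qquad
S_k=\Delta_1+\dots+\Delta_k .
\]
These quantities make sense even if the word $i_1i_2\dots$ is forbidden for $T$.
Observe that $\Delta_k\ge\ep$. We call passage $k$ \emph{regular} if
$|v_k|\ge\ep^2$, and \emph{singular} otherwise; in the latter case $\Delta_k=1$.
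Let $n_*$ be the number of singular passages. Let $\tau_*$ be their total length
plus the lengths of $[0,t_n]$ and $[t_0,t]$.

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] We have $|u_k-v_k|\le C\ep$. If passage $k$ is regular, then
$Tv_k=v_{k-1}$, $g_{i_k}(v_{k-1})=1/|T'(v_k)|$ and $|\tau_k-r(v_k)|\le C\Delta_k$.
\item[(ii)] Let $k$ range over consecutive regular passages. Let
$\bar p_k\in\Sigma_0$ satisfy $\bar p_{k-1}=P\bar p_k$ and
$|\pi\bar p_k-v_k|\le\ep^3$. Then
\[
\sum_k\int_0^{r(\pi\bar p_k)}|y(t_k+s)-\phi^s\bar p_k|\,ds\le C+C\sum_k\Delta_k .
\]
\item[(iii)] There are constants $c_1,C_1>0$ such that
\[
\int_0^t\Theta(y(s))\,ds\ge\sum_{k\ {\rm regular}}\log|T'(v_k)|
+n_*\log\frac1\ep+c_1\tau_*-C_1(1+S_n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $u_0=\pi y(t_0)$. We have $u_k=h_{i_k}(Tu_k)$ and
$|Tu_k-u_{k-1}|\le C\ep$. Hence
$d_*(u_k,v_k)\le\theta d_*(u_{k-1},v_{k-1})+C\ep$, which gives $|u_k-v_k|\le C\ep$
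and $|Tu_k-v_{k-1}|\le C\ep$. By Assumption C, $|h_i|^\alpha$ is Lipschitz.
Therefore $\big||u_k|^\alpha-|v_k|^\alpha\big|\le C\ep$. Since $\alpha<1/2$, this
gives $|u_k|\le C\ep^2$ for a singular passage. For a regular one it gives
\begin{equation}\label{rel}
|u_k-v_k|\le C\kappa_k|v_k|,\qquad\kappa_k:=\ep|v_k|^{-\alpha}\le\ep^{1-2\alpha},
\end{equation}
and we have $\kappa_k(1+r(v_k))\le C\Delta_k$. In the regular case $v_k$ is a
nonzero point of $\pi\Sigma_0$, so it is not an endpoint of $I_{i_k}$. This proves
the two identities. The bound on $\tau_k$ follows from (\ref{rel}) and
Lemma \ref{pass}(i),(ii).

(ii) Estimate (\ref{rel}) also holds for $|u_k-\pi\bar p_k|$. Let $p_k^\circ$ have
coordinates $(u_k,w(\bar p_k))$, and put $d_k=|w(p_k)-w(\bar p_k)|$. By
Lemma \ref{pass}(i), the orbits of $\bar p_k$ and $p_k^\circ$ stay within
$C\kappa_k$ during the passage, and $|P\bar p_k-Pp_k^\circ|\le C\kappa_k$. The
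points $p_k^\circ$ and $p_k$ lie on one stable leaf, so their orbits are within
$Ce^{-cs}d_k$ at time $s$. Thus the $k$-th integral is at most $Cd_k+C\Delta_k$,
and $d_{k-1}\le\theta d_k+C\kappa_k$. Summing over $k$ proves (ii).

(iii) The regular passages form at most $1+n_*\le1+S_n$ maximal runs. By (i), each
run carries a true orbit with $\pi\bar p_k=v_k$. Since $\Theta$ is Lipschitz, (ii)
and (\ref{trueJ}) show that the run contributes at least
$\sum\log|T'(v_k)|-C-C\sum\Delta_k$. By (\ref{trueJ}) and Lemma \ref{pass}(ii), a
singular passage contributes at least
\[
\tfrac12\log\frac1{|u_k|}+\big(\tfrac12-\alpha\big)\log\frac1{|u_k|}-C\ep\tau_k-C
\ge\log\frac1\ep+c\,\tau_k-C .
\]
By (\ref{linger}) and $\Theta(O)>0$, each of the two end intervals contributes at
least $c$ times its length, minus $C$.
\end{proof}

\subsection{A code for the forced trajectories}

Cover $\overline U$ by finitely many disjoint small cubes $Q$. For each of them
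choose a unit vector $e_Q$ making an angle less than $\beta_0/2$ with $E^s$ on
$Q\cap\overline U$. If $y(0)\in Q$ and $y(t)\in Q'$, put
\[
\Psi(y)=\big(Q,\ \langle y(0),e_Q\rangle,\ Q',\
\text{orthogonal projection of $y(t)$ on }e_{Q'}^\perp\big).
\]
There is $\delta_0>0$ such that, if $\Psi(y)=\Psi(y')$ and $|y-y'|\le\delta_0$ on
$[s_1,t]$, then
\begin{equation}\label{sep}
|y(s)-y'(s)|\le Ce^{-c(s-s_1)}\ \text{ on }[s_1,t],\qquad
\text{and }y=y'\text{ if }s_1=0 .
\end{equation}
Indeed, over a time step of length in $[s_0,2s_0]$, the difference $y'-y$ evolves
by $D\phi^s$ up to a relative error $O(\delta_0+\ep)$. If it is not zero, it is
outside $\mathcal C$ at time $t$. By (\ref{cone}) it was outside $\mathcal C$ at
all earlier steps, and was at least halved at each of them. When $s_1=0$ this
contradicts $y'(0)-y(0)\in e_Q^\perp$.

The symbols do not determine the clock, so we record the clock from time to time.
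Fix a small constant $\delta_1\in(0,1)$. Call $k$ a \emph{checkpoint} if
$\lfloor S_k/\delta_1\rfloor>\lfloor S_{k-1}/\delta_1\rfloor$. There are at most
$S_n/\delta_1$ checkpoints, and they include all singular passages. Put
$a_k=\lfloor t_k/\delta_1\rfloor$ at checkpoints and $a_k=0$ elsewhere.

Fix also a large integer $N_0$. The \emph{boundary data} $\mathsf D$ consist of
$n$, $v_0$, and the pairs $(s,y(s))$ rounded to accuracy $\ep$, for $s=0$, $s=t$,
$s=t_0$ and $s=t_k$ with $k\ge n-N_0$. They take at most $t^C$ values. Let
\[
\cF_k=\sigma\big(\Psi,\ \mathsf D,\ (i_l,a_l)_{l\le\min(k,n)}\big).
\]

\begin{lemma}\label{code}
Let $\delta_1$ be small and $N_0$ large. Suppose that $y$ and $y'$ have the same
data generating $\cF_k$, where $k\le n$. Then $|t_l-t_l'|\le C\delta_1$ for
$l\le k$, with $C$ independent of $\delta_1$, and $|y-y'|\le\delta_0$ on
$[t_{\max(k-N_0,0)},t]$. If $k=n$, then $y=y'$.
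\end{lemma}

\begin{proof}
The crossing times agree within $\delta_1$ at $l=0$ and at the checkpoints. Any
block of consecutive indices without a checkpoint has $\sum\Delta_l<\delta_1$. Its
passages are regular, so Lemma \ref{comp}(i) gives the first claim.

Next, $|u_l-u_l'|\le C\ep$. Since $P$ is uniformly continuous on each half of
$\Sigma$, the $w$-coordinates of the crossing points satisfy
$|w_{l-1}-w'_{l-1}|\le\theta|w_l-w_l'|+o(1)$ as $\ep\to0$. So the crossing points
are within $C\theta^{N_0}+o(1)$ for $l\le k-N_0$. We apply Lemma \ref{pass}(iii) to
each of these passages and, using $\mathsf D$, to $[t_0,t]$. If $k=n$, the data
$\mathsf D$ allow us to apply it to the remaining intervals as well. Then
(\ref{sep}) gives $y=y'$.
\end{proof}

We take $\delta_1$ so small that the bound $C\delta_1$ above is less than
$\min(1,r_0)/10$.

\subsection{The entropy estimate}

For $k\le n$, let $\mathsf p_k$ be the conditional law of $i_k$ given $\cF_{k-1}$.

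\begin{proposition}\label{ent}
\[
\E\Big[\sum_{k=1}^n\Hel\big(\mathsf p_k,\mathsf q(v_{k-1})\big)
+\#\{k\le n:\rho(v_k)<\ep\}+S_n+\tau_*\Big]\le C\ep t .
\]
\end{proposition}

\begin{proof}
\emph{First part: the symbols have large entropy.} The map $y(0)\mapsto\Psi(y)$ is
piecewise a $C^1$ local diffeomorphism into a finite union of bounded subsets of
$\mathbb R^3$. Its Jacobian is $\mathcal J=|\det(e_{Q'},Z_1(t),Z_2(t))|$, where
$Z_1(0),Z_2(0)$ is an orthonormal basis of $e_Q^\perp$. By (\ref{cone}) and
(\ref{area}), $\log\mathcal J\ge\int_0^t\Theta(y)-C\ep t$.

By Lemma \ref{code} the fibres of $\Psi$ are finite. Let $f$ be the density of the
law of $\Psi$. By the area formula, the conditional probability of $y$ given
$\Psi$ is $1/(\operatorname{vol}(B)\,\mathcal J\,f(\Psi))$. Jensen's inequality
gives $\E\log f(\Psi)\ge-C$. Thus the conditional entropy satisfies
\[
H(y\mid\Psi)\ge\E\int_0^t\Theta(y)-C\ep t .
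\]
On the other hand, Lemma \ref{code} and the chain rule give
\[
H(y\mid\Psi)\le C\log t+\sum_kH(i_k\mid\cF_{k-1})+\sum_kH(a_k\mid\cF_{k-1},i_k).
\]
Given $\cF_{k-1}$ and $i_k$, we know $v_k$, whether $k$ is a checkpoint, and
$t_{k-1}$ up to $C\delta_1$. At a regular checkpoint $a_k$ then takes a bounded
number of values, by Lemma \ref{comp}(i). At a singular one it is determined by an
integer between $0$ and $C+\tau_k/\delta_1$. For every $\delta>0$, a nonnegative
integer random variable has entropy at most $\delta$ times its mean plus
$C_\delta$. Hence the last sum is at most $C_2\E S_n+\frac{c_1}2\E\tau_*$, and
\begin{equation}\label{low}
\sum_kH(i_k\mid\cF_{k-1})\ge\E\Big[\int_0^t\Theta(y)-C_2S_n-\frac{c_1}2\tau_*\Big]-C\ep t .
\end{equation}

\emph{Second part: a reference kernel.} Let $C_3=C_1+C_2+1$. For a regular passage,
$g_{i_k}(v_{k-1})\Delta_k\le C\ep|v_k|^{1/2-\alpha}\le C\ep$. So we can fix $K$
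such that $g_{i_k}(v_{k-1})+K\ep$ is at least $e^{C_3\Delta_k}/|T'(v_k)|$ for
regular passages, and at least $e^{C_3}\ep$ for singular ones. Lemma
\ref{comp}(iii) yields
\begin{equation}\label{up}
-\sum_k\log\big(g_{i_k}(v_{k-1})+K\ep\big)
\le\int_0^t\Theta(y)-(C_2+1)S_n-c_1\tau_*+C_1 .
\end{equation}
The operator $\cL_\ep f=\sum_i(g_i+K\ep)f\circ h_i$ differs from $\cL$ by $O(\ep)$
in the operator norm of $C^\eta$. By Lemma \ref{spec}, it has a simple leading
eigenvalue $\lambda_\ep=1+O(\ep)$ and a uniform spectral gap. Put
$\lambda=\lambda_\ep+\ep$ and
\[
\tilde\rho=\ep(\lambda-\cL_\ep)^{-1}1=\ep\sum_{l\ge0}\lambda^{-l-1}\cL_\ep^l1,\qquad
\tilde{\mathsf q}_i=\frac{(g_i+K\ep)\,\tilde\rho\circ h_i}{\lambda\tilde\rho}.
\]
The series shows that $\tilde\rho\ge\ep/2$. The spectral decomposition shows that
$\tilde\rho=\rho\int\chi+O(\ep)$ uniformly. Since
$\cL_\ep\tilde\rho=\lambda\tilde\rho-\ep$ and $g_i\,\rho\circ h_i=\rho\,\mathsf q_i$,
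we obtain
\begin{equation}\label{def}
1-\sum_i\tilde{\mathsf q}_i=\frac\ep{\lambda\tilde\rho},\qquad
\Hel(\tilde{\mathsf q},\mathsf q)\le\sum_i|\tilde{\mathsf q}_i-\mathsf q_i|
\le\frac{C\ep}{\tilde\rho}.
\end{equation}

\emph{Third part: comparison.} Let
$\mathcal I_k=\sum_i\mathsf p_{k,i}\log\big(\mathsf p_{k,i}/\tilde{\mathsf q}_i(v_{k-1})\big)$.
Since $n$ is $\cF_0$-measurable,
\[
\E\sum_k\mathcal I_k=-\E\sum_k\log\tilde{\mathsf q}_{i_k}(v_{k-1})-\sum_kH(i_k\mid\cF_{k-1}).
\]
The factors $\tilde\rho$ telescope. Together with $n\log\lambda$ they contribute at
most $C\ep t$. So (\ref{low}) and (\ref{up}) give
\[
\E\Big[\sum_k\mathcal I_k+S_n+\frac{c_1}2\tau_*\Big]\le C\ep t .
\]
Finally, the inequality $\log x\ge2(1-x^{-1/2})$ and (\ref{def}) give, with all
functions evaluated at $v_{k-1}$,
\[
\mathcal I_k\ge\Hel(\mathsf p_k,\tilde{\mathsf q})+\frac\ep{\lambda\tilde\rho}
\ge c\,\Hel(\mathsf p_k,\mathsf q)+c\,\mathbf 1_{\{\rho<\ep\}} .
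\]
This proves the proposition.
\end{proof}

\section{Statistical stability}

\subsection{Coupling of trajectories}

We need a form of a known inequality between total variation and Hellinger
distances \cite[Chapter V, \S4]{JS}. We include the short proof.

\begin{lemma}\label{hel}
Let $\xi=\xi_1\dots\xi_N$ be a random word adapted to a filtration. Let
$\mathsf p_l$ be the conditional law of $\xi_l$ given the preceding
$\sigma$-algebra, and $\mathsf q^l=\mathsf q(h_{\xi_1\dots\xi_{l-1}}v)$. Put
$\mathcal A=\E\sum_l\Hel(\mathsf p_l,\mathsf q^l)$. Then the law of $\xi$ is within
$C\sqrt{\mathcal A}$, in total variation, of the law of the first $N$ symbols
under $\Pi_v$.
\end{lemma}

\begin{proof}
Let $b_l=(\mathsf q^l_{\xi_l}/\mathsf p_{l,\xi_l})^{1/2}-1$ and $Z=\prod(1+b_l)$.
The conditional mean of $b_l$ is $-\frac12\Hel(\mathsf p_l,\mathsf q^l)$, and its
conditional second moment is at most $\Hel(\mathsf p_l,\mathsf q^l)$. So
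$\E|\sum b_l|\le\sqrt{\mathcal A}+\mathcal A$. Outside an event of probability at
most $4\mathcal A$, all $b_l\ge-1/2$, and then $\log Z\ge\sum b_l-\sum b_l^2$.
Hence $\E(1-Z)_+\le\sqrt{\mathcal A}+6\mathcal A$. For a set $W$ of words,
successive conditioning gives $\E[Z^2\mathbf 1_W(\xi)]\le\Pi_v(W)$. Therefore
$\mathbb P(\xi\in W)-\Pi_v(W)\le2\,\E(1-Z)_+$. We may assume $\mathcal A\le1$, and
the claim follows.
\end{proof}

\begin{theorem}\label{main}
There are $C,\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, let $F$ be
an $\ep$-forcing, let $t\ge\ep^{-2}$, and let $B\subset U$ be a Borel set with
$m(B)\ge e^{-\ep t}$. Then there is a coupling of a point $y(0)$ uniformly
distributed in $B$ with a point $x_0$ of law $\mu$ such that
\[
\E\,\frac1t\int_0^t|y(s)-\phi^sx_0|\,ds\le C\sqrt{\ep\log(1/\ep)} .
\]
\end{theorem}

\begin{proof}
Put $\sigma_j=t-jL$ and $J=\lfloor t/L\rfloor$. We construct $x(s)=\phi^sx_0$
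backwards, in stages $j=0,\dots,J-1$. Stage $j$ goes from $\sigma_j$ to
$\sigma_{j+1}$. We will show that the expected number of stages in which the two
trajectories do not follow each other is $O(M)$, where $M=\ep t/\omega$. Note that
\begin{equation}\label{budget}
\max\{1,\ \ep t,\ J\omega,\ \sqrt{J\ep t}\}\le M,\qquad LM=A\omega t .
\end{equation}
Regular passages have length at most $C\log(1/\ep)$. We take $A$ so large that
this is less than $L/(10N_0)$.

\medskip\emph{First part: the forced clock.} Let $\hat t_k=\E[t_k\mid\cF_k]$. By
Lemma \ref{code}, $|\hat t_k-t_k|<\min(1,r_0)/10$. Let $k_j$ be the first $k$ with
$\hat t_k\le\sigma_j$, or $n$ if there is none. These are stopping times, and
$k_{j+1}-k_j\le N:=\lceil3L/r_0\rceil$. We write $v^j=v_{k_j}$ and
$\hat t^j=\hat t_{k_j}$.

Let $W_j=[\sigma_j-2L,\sigma_j+2L]$, and let $D_j$ be the sum of $\Delta_k$ over the
passages meeting $W_j$. Call stage $j$ \emph{clean} if $W_j\subset[t_n,t_0]$, all
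passages meeting $W_j$ are regular and have $\rho(v_k)\ge\ep$, and $D_j\le\omega$.
An interval of length $\tau$ meets at most $5+\tau/L$ of the $W_j$. Proposition
\ref{ent} therefore gives
\begin{equation}\label{clean}
\E\,\#\{j\text{ not clean}\}\le CM,\qquad
\E\sum_{j\text{ clean}}\frac{D_j}\omega\le CM .
\end{equation}
We claim that in a clean stage, for $k_j\le k\le k_{j+1}$,
\begin{equation}\label{clock}
|\hat t_k-t_k|\le CD_j,\qquad
\Big|\hat t^j-\hat t_k-\sum_{k_j<l\le k}r(v_l)\Big|\le CD_j .
\end{equation}
Indeed, $t_k\in[\sigma_{j+1}-L/5,\sigma_j+1]$. Choose $l<k$ with
$L/2\le t_l-t_k\le L$. Let $y'$ have the same data generating $\cF_k$ as $y$. By
Lemma \ref{code}, $|y-y'|\le\delta_0$ on $[t_k+L/10,t]$. So (\ref{sep}) gives
$|y(t_l)-y'(t_l)|\le\ep$, if $A$ is large. Since $|t_l-t_l'|<r_0/10$,
transversality gives $|t_l-t_l'|\le C\ep$. Passages $l+1,\dots,k$ are regular for
both trajectories, so $|t_k-t_k'|\le CD_j$ by Lemma \ref{comp}(i). Averaging over
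$y'$ proves the first bound. The second follows from it and Lemma \ref{comp}(i).

\medskip\emph{Second part: construction of $x$.} Denote by $s^j$ and $z^j$ the time
and the leaf of the last crossing of $x$ not later than $\sigma_j$. Draw
$(s^0,z^0)$ with its law under $\mu$, independently of $y$. All further draws use
fresh random variables independent of $y$. Let $\mathcal G_j$ be generated by
$\cF_{k_j}$ and the draws made before stage $j$. The conditional law of $y$ given
$\mathcal G_j$ is the same as given $\cF_{k_j}$. We call stage $j$
\begin{itemize}
\item \emph{ready} if $\rho(v^j),\rho(z^j)\ge\ep$ and
$\hat t^j,s^j\in[\sigma_j-L/2,\sigma_j]$;
\item \emph{locked} if $d_*(v^j,z^j)\le\gamma$ and
$\vartheta_j:=|\hat t^j-s^j|<\omega$.
\end{itemize}
Both events belong to $\mathcal G_j$. Conditionally on $\mathcal G_j$, we construct
three words of length $N$.

The word $\xi$ consists of the forced symbols $i_{k_j+1},\dots,i_{k_{j+1}}$,
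completed by running the backward chain from $v^{j+1}$. By Lemma \ref{hel}, we can
then draw $\tilde\xi$ with conditional law $\Pi_{v^j}$ such that
\begin{equation}\label{swap}
\mathbb P(\xi\ne\tilde\xi\mid\mathcal G_j)\le C\,
\E\Big[\sum_{k_j<k\le k_{j+1}}\Hel(\mathsf p_k,\mathsf q(v_{k-1}))
\,\Big|\,\mathcal G_j\Big]^{1/2}.
\end{equation}
Next we draw $\zeta$ with conditional law $\Pi_{z^j}$, coupled to $\tilde\xi$ as
follows.
\begin{itemize}
\item If the stage is ready and locked, we use a maximal coupling. By (\ref{hold}),
$\zeta\ne\tilde\xi$ has probability at most $C\gamma^\eta/\ep\le\ep$.
\item If it is ready and not locked, consider the end point of $\tilde\xi$ after
time $\hat t^j-\sigma_{j+1}$ and the end point of $\zeta$ after time
$s^j-\sigma_{j+1}$. There are at least $c\gamma^{-2}$ cells. By Lemma
\ref{spread}, we can make the two end points fall in the same cell with
probability at least $c$. We call this event a \emph{success}.
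\item If it is not ready, the two words are independent.
\end{itemize}
We extend $x$ backwards by the symbols of $\zeta$ until its crossing time is at most
$\sigma_{j+1}$, and discard the remaining symbols. This defines $(s^{j+1},z^{j+1})$.
Given the earlier blocks, each block has the law of the stopped backward chain. By
the strong Markov property, the data obtained after $J$ stages have exactly their
law under $\mu$. We complete $x$ according to its conditional law given these data.
Then $x_0$ has law $\mu$.

\medskip\emph{Third part: most stages are locked.} Let $K_1$ be a large constant.
Call stage $j$ \emph{good} if it is clean and ready, $\xi=\tilde\xi$, the orbit $x$
has no crossing within $K_1\omega$ of $\sigma_{j+1}$, and, in case the stage is
locked, $\zeta=\tilde\xi$.

In a clean stage $y$ satisfies its half of the readiness condition. The orbit $x$
violates its half with probability at most
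$C\int_{\{\rho<\ep\}\cup\{r>L/2\}}r\rho\,du\le C\ep$. By stationarity, it has a
crossing within $K_1\omega$ of $\sigma_{j+1}$ with probability at most $C\omega$.
By (\ref{swap}), the Cauchy--Schwarz inequality and Proposition \ref{ent}, the
expected number of stages with $\xi\ne\tilde\xi$ is at most $C\sqrt{J\ep t}$. With
(\ref{budget}) and (\ref{clean}) we get
\begin{equation}\label{good}
\E\,\#\{j\text{ not good}\}\le CM .
\end{equation}

Consider a good locked stage. Until one of the two trajectories stops, they use the
same symbols. Their leaves stay within $\gamma\le\ep^4$ for $d_*$, while
$|v_k|\ge\ep^2$. By Lemma \ref{pass}(i), the corresponding values of $r$ differ by
at most $C\ep^2\le\Delta_k$. By (\ref{clock}), the crossing times of $x$ and the
times $\hat t_k$ differ by at most $\vartheta_j+CD_j\le K_1\omega$; this fixes
$K_1$. As $x$ has no crossing that close to $\sigma_{j+1}$, both trajectories stop
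after the same number of symbols. Thus
\begin{equation}\label{follow}
d_*(v^{j+1},z^{j+1})\le\gamma,\qquad\vartheta_{j+1}\le\vartheta_j+CD_j .
\end{equation}

Consider now a good stage with a success. Let $R_l$ and $\nu$ refer to $\tilde\xi$.
Then $\hat t^j-R_l\ge\sigma_{j+1}+b_0$ for $l<\nu$, and
$\hat t^j-R_\nu\le\sigma_{j+1}-b_0$. Since $CD_j<b_0$, (\ref{clock}) forces
$k_{j+1}=k_j+\nu$. Thus
\begin{equation}\label{reset}
d_*(v^{j+1},z^{j+1})\le\gamma,\qquad\vartheta_{j+1}\le\gamma+CD_j\le C'D_j .
\end{equation}

For $0\le j\le J$, put $\Xi_j=\vartheta_j/\omega$ if the locking condition holds,
and $\Xi_j=1$ otherwise. By (\ref{follow}) and (\ref{reset}), in every case
\[
\Xi_{j+1}-\Xi_j+\mathbf 1_{\{\text{success at }j\}}
\le\frac{CD_j}\omega\mathbf 1_{\{j\text{ good}\}}+2\cdot\mathbf 1_{\{j\text{ not good}\}} .
\]
Summing and using (\ref{clean}) and (\ref{good}), we see that the expected number
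of successes is at most $CM$. Each ready stage which is not locked is a success
with conditional probability at least $c$. Hence
\begin{equation}\label{count}
\E\,\#\{j\text{ not good or not locked}\}\le CM .
\end{equation}

\emph{Fourth part: the distance.} Consider a maximal run of good locked stages. In
it the passages of $x$ are matched with consecutive regular passages of $y$. The
matched leaves are within $\gamma$ of the $v_k$, and the matched crossing times are
within $C\omega$ of the $t_k$. These passages of $x$ cover the time interval of the
run, except for a piece of length at most $L/2$. By Lemma \ref{comp}(ii) and the
bound on $|\dot y|$, the integral of $|y-x|$ over the run is at most
\[
C\omega\cdot(\text{length of the run})+CL+C\sum\Delta_k ,
\]
where the sum is over the matched passages. The number of runs exceeds the number
of other stages by at most one. Each other stage contributes at most $CL$, and so
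does $[0,\sigma_J]$. By (\ref{count}), Proposition \ref{ent} and (\ref{budget}),
\[
\E\int_0^t|y-x|\,ds\le C\omega t+CLM+C\ep t\le C\omega t .
\]
\end{proof}

\subsection{Stationary processes and conjugacies}

All the trajectories above belong to one compact space of uniformly Lipschitz paths
$[0,\infty)\to\overline U$, with the topology of locally uniform convergence. For
shift-invariant laws $\mathbf P,\mathbf P'$ on this space, put, as in \cite{GNS},
\[
\bar d(\mathbf P,\mathbf P')=\min\E\,|x(0)-y(0)| .
\]
The minimum is over the \emph{joinings}, that is the shift-invariant couplings of
$\mathbf P$ and $\mathbf P'$. Let $\mathbf P_X$ be the law of $(\phi^sx_0)_{s\ge0}$
with $x_0$ distributed by $\mu$. A \emph{limit process} of a trajectory $y$ is a
weak limit point of $\frac1t\int_0^t\delta_{y(s+\cdot)}\,ds$ as $t\to\infty$.

\begin{theorem}\label{limit}
For every $\ep$-forcing and Lebesgue almost every $y(0)\in U$, every limit process
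$\mathbf P$ of $y$ satisfies $\bar d(\mathbf P,\mathbf P_X)\le C\omega(\ep)$.
\end{theorem}

\begin{proof}
Let $C_0$ be the constant of Theorem \ref{main}. Fix an integer $\tau\ge1$ and a
functional $G$ with $|G(x)-G(y)|\le\int_0^\tau|x-y|$. Let $B_t$ be the set of
initial conditions for which
\[
\frac1t\int_0^tG(y(s+\cdot))\,ds>\mathbf P_X(G)+2C_0\omega\tau .
\]
Let $t\ge\max(\tau,\ep^{-2})$, and suppose that $m(B_t)\ge e^{-\ep t}$. Apply
Theorem \ref{main} to $B_t$ at time $t+\tau$. It shows that the mean over $B_t$ of
the left-hand side is at most $\mathbf P_X(G)+C_0\omega\tau(t+\tau)/t$, a
contradiction. So $m(B_t)<e^{-\ep t}$. By the Borel--Cantelli lemma along integer
times, almost surely every limit process satisfies
$\mathbf P(G)\le\mathbf P_X(G)+2C_0\omega\tau$.

Using a countable dense family, we get this for all $\tau$ and $G$ at once. By
Kantorovich duality, for every $\tau$ there is a coupling of $\mathbf P$ and
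$\mathbf P_X$ with $\E\int_0^\tau|x-y|\le2C_0\omega\tau$. Average it over the shifts
in $[0,\tau]$ and let $\tau\to\infty$. Any limit point is a joining with
$\E|x(0)-y(0)|\le2C_0\omega$.
\end{proof}

In particular, the correlation functions of Lipschitz observables, of any fixed
order, change by $O(\omega(\ep))$ uniformly in the time lags.

Let now $X$ be the classical field, and let $Y$ be a $C^\infty$ autonomous field
with $\|Y-X\|_{C^1(U_0)}\le\ep$ and flow $\phi_Y^s$. We use three known facts.
\begin{itemize}
\item The flow of $Y$ has a unique physical measure $\mu_Y$ in $U$, whose basin has
full Lebesgue measure in $U$. Its entropy $\mathsf h_Y>0$ is the mean growth rate of
area along its centre-unstable bundle \cite{T,APPV}.
\item This measure is Bernoulli for the flow, hence for every time-$s$ map with
$s>0$ \cite{LMP}.
\item For two Bernoulli automorphisms of equal finite entropy, the joinings carried
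by graphs of isomorphisms are dense among the ergodic joinings. This is the
Burton--Rothstein form of Ornstein's theorem; see \cite{BKS}.
\end{itemize}
Let $\mathbf P_Y$ be the law of the orbit of a $\mu_Y$-distributed point.

\begin{theorem}\label{auto}
\begin{itemize}
\item[(i)] There is an ergodic joining of $(\phi^s,\mu)$ and $(\phi_Y^s,\mu_Y)$
under which, almost surely,
\[
\lim_{t\to\infty}\frac1t\int_0^t|\phi^sx_0-\phi_Y^sy_0|\,ds
=\bar d(\mathbf P_X,\mathbf P_Y)\le C\omega(\ep).
\]
\item[(ii)] The number $\varsigma=\mathsf h_X/\mathsf h_Y$ satisfies
$|\varsigma-1|\le C\omega(\ep)$. There is an isomorphism of measure spaces $\Phi$,
from $\mu$ to $\mu_Y$, with $\Phi\circ\phi^1=\phi_Y^{\varsigma}\circ\Phi$ and
\[
\int|\Phi(x)-x|\,d\mu(x)\le C\,\omega\big(\ep+|\varsigma-1|\big)
\le C\ep^{1/4}\log^{3/4}(1/\ep).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Almost every orbit of $Y$ has the unique limit process $\mathbf P_Y$, so Theorem
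\ref{limit} gives the bound. Almost every ergodic component of an optimal joining is
an optimal joining. Apply Birkhoff's theorem to one of them.

(ii) The centre-unstable bundle of $Y$ is uniformly transverse to $E^s$. So
(\ref{area}) gives $\mathsf h_Y=\mu_Y(\Theta)+O(\ep)$ and $\mathsf h_X=\mu(\Theta)$.
As $\Theta$ is Lipschitz, (i) gives $|\varsigma-1|\le C\omega(\ep)$. The field
$\varsigma Y$ is within $C(\ep+|\varsigma-1|)$ of $X$. It has physical measure
$\mu_Y$ and entropy $\mathsf h_X$. Apply (i) to $\varsigma Y$. Then choose an
ergodic component of the joining, for the time-one maps, whose mean distance is no
larger. The mean distance is continuous on the space of joinings, so the density of
isomorphisms provides $\Phi$.
\end{proof}

\subsection{Optimality of the exponent}

The field $(1+\ep)X$ has the same attractor and the same SRB measure as $X$.
Nevertheless its trajectories cannot be matched with those of $X$ to within
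$o(\sqrt\ep)$. Hence the exponent $1/2$ is optimal in Theorems \ref{limit} and
\ref{auto}(i), and so in Theorem \ref{main}, which implies them.

\begin{proposition}\label{lower}
For small $\ep$, $\ \bar d(\mathbf P_X,\mathbf P_{(1+\ep)X})\ge c\sqrt\ep$.
\end{proposition}

\begin{proof}
Let $t=\ep^{-1/2}$. Let $\Omega$ be the set of $x_0\in\Lambda$ whose orbit $x$ has
$n\ge ct$ crossings $s_1<\dots<s_n$ in $[1,t-1]$, all on leaves $u_k$ with
$|u_k|\ge t^{-2}$. By the ergodic theorem and the boundedness of $\rho$, we have
$\mu(\Omega)\ge1/2$ for suitable $c$ and small $\ep$.

Let $x_0\in\Omega$, $y_0\in\Lambda$ and $y(s)=\phi^{(1+\ep)s}y_0$. Suppose that
$\int_0^t|x-y|\le\delta$, where $\delta$ is a small constant. Both paths are
Lipschitz, so $|x-y|\le C\sqrt\delta$ on $[0,t]$. Hence $y$ has consecutive crossings
$s_k'$, on leaves $u_k'$, close in time and space to those of $x$. Since $P\Sigma_+$
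and $P\Sigma_-$ are disjoint compact sets, $u_k$ and $u_k'$ have the same sign for
$k<n$. Thus $|u_k-u_k'|\le C\theta^{n-k}$. For $k\le n/2$ this gives
$|r(u_k)-r(u_k')|\le Ct^2\theta^{n/2}\le\ep^2$. The lags $\ell_k=s_k-s_k'$ then satisfy
\[
\ell_{k+1}-\ell_k=r(u_k)-\frac{r(u_k')}{1+\ep}\ge\frac{\ep r_0}2,\qquad
\text{so that}\qquad\sum_{k\le n/2}|\ell_k|\ge c\ep n^2\ge c' .
\]
At time $s_k+b$, with $|b|\le b_0$, the time coordinates of $x$ and $y$ in the flow
box are $b$ and $(1+\ep)(b+\ell_k)$. So $|x-y|\ge c|\ell_k|-C\ep$ there. Summing, we
get $\int_0^t|x-y|\ge c''$, with $c''$ independent of $\delta$. This is impossible if
$\delta<c''$. For such a $\delta$, every joining therefore satisfies
$t\,\E|x(0)-y(0)|\ge\delta/2$.
\end{proof}

We conclude with three examples.

\begin{example}
The two constant forcings of \cite{GMPV}, one along the vertical axis and one
horizontal, are covered by Theorem \ref{auto} when their amplitude is small.
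Theorems \ref{main} and \ref{limit} still apply if their amplitude and direction
vary in time in any way, provided the amplitude stays below $\ep$. This includes a
seasonal cycle, a slow trend, and each realization of a bounded noise.
\end{example}

\begin{example}
Multiply the linear terms of the Lorenz equations by $1+\ep$, and leave the quadratic
terms unchanged. The new solutions are $(1+\ep)\phi^{(1+\ep)s}x_0$. By Theorem
\ref{auto} and Proposition \ref{lower}, the $\bar d$ distance to the classical process
lies between $c\sqrt\ep$ and $C\sqrt{\ep\log(1/\ep)}$.
\end{example}

\begin{example}
Let $\mathcal N_h$ be a one-step numerical scheme with step $h$ and
$\|\mathcal N_h-\phi^h\|_{C^1}\le Ch^{q+1}$, such as a Runge--Kutta method of order
$q$. The isotopy
$\phi^s\circ\big(\mathrm{id}+\frac sh(\phi^{-h}\circ\mathcal N_h-\mathrm{id})\big)$,
$0\le s\le h$, exhibits $\mathcal N_h$ as the time-$h$ map of a periodic
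$Ch^q$-forcing. Consider a computation in exact arithmetic, started at random in $U$,
of any sufficiently large length. By Theorem \ref{main}, it can be coupled with an
SRB-distributed true solution at mean distance $O(h^{q/2}\sqrt{\log(1/h)})$.
\end{example}

\end{document}
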